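# A short proof of well-posedness for the Robin and Neumann problems for NLS on the half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Himonas and Mantzavinos proved that the nonlinear Schrödinger equation on the half-plane, with nonzero Robin or Neumann data, is locally well-posed in $H^s$ for $1<s<3/2$. We give a short proof. The substitution $w=u-\gamma\int_y^\infty e^{-z}u\,dz$ turns the Robin condition into a Neumann condition with the same datum, and changes the equation only by a bounded operator. Even reflection then gives a Duhamel equation on the whole plane. No contour integrals or boundary trace estimates are needed, and all values of the Robin coefficient are treated together.

## 1. The theorem

Let $\Omega=\{(x,y)\in\mathbb R^2:y>0\}$ and let $\alpha\ge3$ be an odd integer. Consider
$$
iu_t+\Delta u=N(u):=\pm|u|^{\alpha-1}u,\qquad u|_{t=0}=u_0,\qquad (u_y+\gamma u)|_{y=0}=g. \tag{1}
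$$
Throughout, $1<s<3/2$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Sobolev spaces on open sets carry the restriction norm. The boundary datum belongs to the space $B^s_T$ of [1], defined by
$$
\|g\|_{B^s_T}^2=\int_{\mathbb R}\Big(\langle\xi\rangle^{2s}\|h_\xi\|^2_{H^{-1/4}(0,T)}+\|h_\xi\|^2_{H^{(2s-1)/4}(0,T)}\Big)d\xi,
\qquad h_\xi(t)=e^{i\xi^2t}\,\widehat g(\xi,t),
$$
where $\widehat g(\xi,t)=\int e^{-i\xi x}g(x,t)\,dx$. In particular $B^s_T\subset L^2(\mathbb R\times(0,T))$. We write $d=(u_0,g)$ and $\|d\|=\|u_0\|_{H^s(\Omega)}+\|g\|_{B^s_T}$.

**Solutions.** A solution on $[0,T']$, where $T'\le T$, is a function $u\in C([0,T'];H^s(\Omega))$ with $u(0)=u_0$ that satisfies the equation and the boundary condition in the sense of distributions. To make this explicit, for $\psi\in C_c^\infty(\mathbb R\times(0,T'))$ put
$$
u_\psi(y)=\iint u(x,y,t)\psi(x,t)\,dx\,dt,\qquad g_\psi=\iint g\psi\,dx\,dt,\qquad \psi^*=-i\psi_t+\psi_{xx}.
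$$
Products $\psi(x,t)\chi(y)$ span a dense space of test functions. The requirement is therefore that, for every $\psi$,
$$
u_\psi''+u_{\psi^*}=N(u)_\psi\ \text{ on }\mathbb R_+,\qquad u_\psi'(0)+\gamma u_\psi(0)=g_\psi. \tag{2}
$$
The first identity forces $u_\psi\in H^2(\mathbb R_+)\subset C^1[0,\infty)$, so the second is meaningful. It says that $(u_y+\gamma u)(\cdot,y,\cdot)\to g$ as distributions when $y\downarrow0$.

**Theorem.** *Let $1<s<3/2$, $\gamma\in\mathbb C$ and $0<T\le T_0$. There are positive constants $A=A(s,\gamma,T_0)$ and $c=c(s,\gamma,\alpha,T_0)$ such that the following holds for every $\rho>0$, with*
$$T_\rho=\min\{T,\ c\rho^{-(\alpha-1)}\}.$$

1. *If $\|d\|\le\rho$, then (1) has a solution on $[0,T_\rho]$.*
2. *On any interval $[0,T']\subset[0,T]$, problem (1) has at most one solution.*
3. *If $u,\tilde u$ are the solutions with data $d,\tilde d$ of norm at most $\rho$, then*
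$$
\sup_{[0,T_\rho]}\|u(t)\|_{H^s(\Omega)}\le A\|d\|,\qquad
\sup_{[0,T_\rho]}\|u(t)-\tilde u(t)\|_{H^s(\Omega)}\le A\|d-\tilde d\|.
$$

This contains the main theorem of Himonas and Mantzavinos [1, Theorem 1.1]. There $\gamma$ is real, the lifespan is
$$T^*=\min\{T,\ c'\|d\|^{-2(\alpha-1)}\},$$
and $T<1$ by the convention made in [1, §4]. To recover that statement, take $\rho=2\|d\|$ and $a=c\rho^{-(\alpha-1)}$. (If $d=0$, take $\rho$ small.) Since
$$\min\{T,a^2/T_0\}\le(Ta^2/T_0)^{1/2}\le a,$$
we have $T^*\le T_\rho$ with $c'=4^{1-\alpha}c^2/T_0$. For $T_0=1$, the constants depend on exactly the same parameters as in [1]. Section 5 shows that some upper bound on $T$ is necessary.

## 2. Previous work and what is new

The only earlier proof of the full Robin theorem that I know is the one in [1]. It has three main parts.

- A contour-integral solution formula is derived by the Fokas transform.
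- Its boundary part is estimated separately for $\gamma<0$, $\gamma>0$ and $\gamma=0$, using Gagliardo seminorms and the $L^2$ bound for the Laplace transform. For $\gamma>0$ the contour must avoid a pole.
- Four boundary trace estimates for the free and forced flows on the plane are established, using results of [2] and [3]. They control the boundary corrections created by extending the initial datum and the forcing.

For Neumann data there are other approaches to related results. Batal and Özsarı [4] treat the half-line. Audiard [5] proves Strichartz estimates on the half-space for a class of boundary conditions that includes Neumann's. Hayashi, Kaikina and Ogawa [6] and Garofalo and Staffilani [7] study half-space Neumann problems through integral equations. For the Dirichlet problem see [2, 8, 9, 10].

**What is new here is the proof**, and specifically the reduction in Lemmas 1 and 2. It supplies an extension to the plane that creates no boundary correction. All three parts above are then unnecessary, and the only estimate involving $g$ is a one-dimensional change of variable. As by-products, $\gamma$ may be complex, the lifespan exponent improves from $2(\alpha-1)$ to $\alpha-1$, and uniqueness is proved without assuming a representation formula.

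The ingredients have classical sources. Volterra operators that change a boundary condition go back to the transformation operators of Sturm–Liouville theory [11]. Ours is explicit because it only has to commute with $\partial_y^2$ up to a bounded error. Even reflection is the method of images. Producing boundary data by a Dirac source is the idea of Colliander and Kenig [12] and Holmer [3]. The substitution $\tau=\eta^2$ is the usual one in local smoothing estimates [13], and is also used in [1]. The weighted norm in the last step is Bielecki's.

## 3. Standard facts

We use only the following textbook facts.

**(A) Sobolev spaces.** The space $H^s(\Omega)$ is an interpolation space between $L^2(\Omega)$ and $H^2(\Omega)$ [14, Ch. 1]. Since $s>1$, it is an algebra. As $N(u)$ is a monomial of degree $\alpha$ in $u$ and $\bar u$,
$$\|N(u)-N(v)\|_{H^s}\le C_{s,\alpha}R^{\alpha-1}\|u-v\|_{H^s}\quad\text{if }\|u\|_{H^s},\|v\|_{H^s}\le R.$$

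**(B) Duhamel's formula.** Let $W\in C([0,T'];H^{-1}(\mathbb R^2))$ and $G\in L^1(0,T';H^{-1}(\mathbb R^2))$. Then $iW_t+\Delta W=G$ in distributions if and only if
$$W(t)=e^{it\Delta}W(0)-i\int_0^te^{i(t-t')\Delta}G(t')\,dt'.$$

**(C) Sharp cutoffs.** Let $|b|<1/2$, let $I\subset J\subset\mathbb R$ be open intervals, possibly unbounded, and let $h\in L^2(J)\cap H^b(J)$. Then
$$\|\mathbf 1_Ih\|_{H^b(\mathbb R)}\le C_b\|h\|_{H^b(J)},$$
with $C_b$ independent of $I$ and $J$. For fixed $h$, the left side tends to $0$ as $|I|\to0$. The appendix recalls a short proof.

Let $X$ be the closed subspace of $H^s(\mathbb R^2)$ consisting of functions even in $y$, and let $Ew(x,y)=w(x,|y|)$. A well-known consequence of (C) is that
$$E:H^s(\Omega)\to X\ \text{ is an isomorphism.} \tag{3}$$
Indeed, $0<s-1<1/2$, so (C) shows that multiplication by $\mathbf 1_{y>0}$ is bounded on $H^{s-1}(\mathbb R^2)=L^2_xH^{s-1}_y\cap L^2_yH^{s-1}_x$. Let $V\in H^s(\mathbb R^2)$ extend $w$. For $D\in\{1,\partial_x,\partial_y\}$, the function $DEw$ equals $\mathbf 1_{y>0}DV$ plus or minus its mirror image. Thus $\|DEw\|_{H^{s-1}}\le C\|V\|_{H^s}$ for these three operators, and $E$ is bounded. Its inverse is restriction to $\Omega$.

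## 4. Proof of the theorem

### Step 1. From Robin to Neumann

Define operators acting in the variable $y$ by
$$
Kv(y)=\int_y^\infty e^{-z}v(z)\,dz,\qquad Pv=v-\gamma Kv,\qquad Qv=\gamma Kv-2\gamma e^{-y}v.
$$

**Lemma 1.** *On each of $L^2(\mathbb R_+)$, $H^2(\mathbb R_+)$ and $H^s(\Omega)$, the operator $P$ is an isomorphism and $Q$ is bounded. For $v\in H^2(\mathbb R_+)$,*
$$
(Pv)'(0)=v'(0)+\gamma v(0),\qquad (Pv)''=P(v'')+Qv. \tag{4}
$$

*Proof.* We have $(Pv)'=v'+\gamma e^{-y}v$, which gives the first identity. Two integrations by parts give $K(v'')=Kv-e^{-y}(v'+v)$. Hence
$$
(Pv)''=v''+\gamma e^{-y}(v'-v),\qquad P(v'')=v''+\gamma e^{-y}(v'+v)-\gamma Kv.
$$
Subtracting gives the second identity.

For $v,w\in L^2(\mathbb R_+)$, the equation $Pv=w$ says that $v=w+\gamma q$, where
$$q'=-e^{-y}(w+\gamma q),\qquad q(\infty)=0.$$
This linear ODE has the unique solution $q=mK(w/m)$, with $m(y)=\exp(\gamma e^{-y})$. Thus
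$$P^{-1}w=w+\gamma\, mK(w/m).$$

By Cauchy–Schwarz, $|Kv(y)|\le e^{-y}\|v\|_{L^2(\mathbb R_+)}$. Also $\partial_yKv=-e^{-y}v$, and $K$ commutes with $\partial_x$. So $K$ is bounded on $L^2$ and on $H^2$, over both $\mathbb R_+$ and $\Omega$. The same is true of multiplication by $e^{-y}$, $m$ and $1/m$, which are bounded together with their derivatives. By interpolation, $P$, $P^{-1}$ and $Q$ are also bounded on $H^s(\Omega)$. ∎

### Step 2. From Neumann to the whole plane

By (3) and Lemma 1, $\Lambda=EP$ is an isomorphism from $H^s(\Omega)$ onto $X$. Define $M:X\to X$ by
$$M(\Lambda u)=E\big(PN(u)+Qu\big).$$
Let $\delta$ be the Dirac mass at $y=0$. Since $g\in L^2$, we have $g\otimes\delta\in L^2(0,T;H^{-1}(\mathbb R^2))$. We may therefore set
$$Z_g(t)=\int_0^te^{i(t-t')\Delta}\big(g(t')\otimes\delta\big)\,dt'.$$

**Lemma 2.** *A function $u\in C([0,T'];H^s(\Omega))$ solves (1) if and only if $W=\Lambda u$ satisfies*
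$$
W(t)=e^{it\Delta}\Lambda u_0-2iZ_g(t)-i\int_0^te^{i(t-t')\Delta}M(W(t'))\,dt'. \tag{5}
$$

*Proof.* Put $w=Pu$ and $f=PN(u)+Qu$. The operators $P,Q,E$ act only in $y$, so they commute with $u\mapsto u_\psi$. Fix $\psi$, and compare (2) with the statements
$$
w_\psi''+w_{\psi^*}=f_\psi\ \text{ on }\mathbb R_+,\qquad w_\psi'(0)=g_\psi, \tag{6}
$$
and
$$
W_\psi''+W_{\psi^*}=Ef_\psi+2g_\psi\delta\ \text{ on }\mathbb R. \tag{7}
$$
Each of (2), (6) and (7) puts one of $u_\psi,w_\psi$ in $H^2(\mathbb R_+)$, and hence both, by Lemma 1. Then (4) gives
$$
w_\psi''+w_{\psi^*}-f_\psi=P\big(u_\psi''+u_{\psi^*}-N(u)_\psi\big),\qquad w_\psi'(0)=u_\psi'(0)+\gamma u_\psi(0).
$$
Since $P$ is injective, (2) is equivalent to (6). The jump formula
$$(Ev)''=E(v'')+2v'(0)\delta,\qquad v\in H^2(\mathbb R_+),$$
shows that (6) is equivalent to (7). Finally, (7) holds for every $\psi$ exactly when
$$iW_t+\Delta W=M(W)+2g\otimes\delta\quad\text{in }\mathcal D'(\mathbb R^2\times(0,T')).$$
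By (B), this equation together with $W(0)=\Lambda u_0$ is equivalent to (5). ∎

### Step 3. The boundary term

**Lemma 3.** *We have $Z_g\in C([0,T];X)$ and $\sup_{[0,T]}\|Z_g(t)\|_{H^s}\le C_{s,T_0}\|g\|_{B^s_T}$.*

*Proof.* Let $\sigma\in\{0,s\}$, and let $\varphi\in L^2(\mathbb R)$ be supported in $[0,T_0]$. We claim that
$$
\int_{\mathbb R}\langle\eta\rangle^{2\sigma}|\widehat\varphi(-\eta^2)|^2\,d\eta\le C_{s,T_0}\|\varphi\|^2_{H^{(2\sigma-1)/4}(\mathbb R)}. \tag{8}
$$
On $|\eta|\ge1$, the substitution $\tau=\eta^2$ bounds the integral by $C\int_1^\infty\tau^{\sigma-1/2}|\widehat\varphi(-\tau)|^2d\tau$, as required. For $|\eta|\le1$, fix $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,T_0]$. The functions $\theta(t)e^{i\eta^2t}$ are uniformly bounded in $H^1(\mathbb R)$, so
$$|\widehat\varphi(-\eta^2)|=\Big|\int\varphi(t)\theta(t)e^{i\eta^2t}dt\Big|\le C_{T_0}\|\varphi\|_{H^{-1}}.$$
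This proves (8).

Now put $Y(t)=e^{-it\Delta}Z_g(t)$ and let $I=(t_1,t_2)\subset(0,T)$. The spatial Fourier transform of $Y(t_2)-Y(t_1)$ at $(\xi,\eta)$ is
$$\int_Ie^{i(\xi^2+\eta^2)t}\,\widehat g(\xi,t)\,dt=\widehat{\mathbf 1_Ih_\xi}(-\eta^2),$$
which is even in $\eta$. Use $(1+\xi^2+\eta^2)^s\le C(\langle\xi\rangle^{2s}+\langle\eta\rangle^{2s})$, and apply (8) with $\sigma=0$ and $\sigma=s$. This gives
$$
\|Y(t_2)-Y(t_1)\|_{H^s}^2\le C\int_{\mathbb R}\Big(\langle\xi\rangle^{2s}\|\mathbf 1_Ih_\xi\|^2_{H^{-1/4}(\mathbb R)}+\|\mathbf 1_Ih_\xi\|^2_{H^{(2s-1)/4}(\mathbb R)}\Big)d\xi .
$$
Both Sobolev exponents lie in $(-1/2,1/2)$. By (C), the integrand is at most a constant times the integrand defining $\|g\|^2_{B^s_T}$, and for almost every $\xi$ it tends to $0$ as $|I|\to0$.

Taking $t_1=0$ gives the bound for $Y$, and dominated convergence gives its continuity. Both pass to $Z_g$, because $e^{it\Delta}$ is a strongly continuous unitary group on $X$. ∎

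### Step 4. Contraction

Write $\Phi_dW$ for the right side of (5). By Lemma 3, its first two terms belong to $C([0,T];X)$ and have norm at most $C_0\|d\|$, where $C_0=C_0(s,\gamma,T_0)$. They are linear in $d$. We have $M(0)=0$, and (A), (3) and Lemma 1 give
$$
\|M(V)-M(W)\|_X\le(C_1+C_2R^{\alpha-1})\|V-W\|_X\quad\text{if }\|V\|_X,\|W\|_X\le R,
$$
with $C_1=C_1(s,\gamma)$ and $C_2=C_2(s,\gamma,\alpha)$. In particular $\Phi_d$ maps $C([0,T'];X)$ into itself.

Given $R$, equip this space with the equivalent norm
$$\|W\|_\lambda=\sup_{[0,T']}e^{-\lambda t}\|W(t)\|_X,\qquad\lambda=2(C_1+C_2R^{\alpha-1}).$$
Since $\int_0^te^{\lambda t'}dt'\le e^{\lambda t}/\lambda$, any $V,W$ bounded by $R$ on $[0,T']$ satisfy
$$
\|\Phi_dV-\Phi_{\tilde d}W\|_\lambda\le C_0\|d-\tilde d\|+\tfrac12\|V-W\|_\lambda. \tag{9}
$$

*Uniqueness.* By Lemma 2, two solutions with the same data give two fixed points of $\Phi_d$. They are continuous, hence bounded by some $R$. By (9) they coincide.

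*Existence.* Set
$$A_0=2C_0e^{2C_1T_0+1},\qquad c=(2C_2A_0^{\alpha-1})^{-1},\qquad R=A_0\rho,\qquad T'=T_\rho.$$
Then $\lambda T_\rho\le2C_1T_0+1$, so every element of the closed ball $\{\|W\|_\lambda\le2C_0\rho\}$ is bounded by $R$. Let $\|d\|\le\rho$. Inequality (9) with $\tilde d=0$ and $W=0$ shows that $\Phi_d$ maps this ball into itself. With $\tilde d=d$, it shows that $\Phi_d$ is a contraction there. If $W$ is the fixed point, then $u=\Lambda^{-1}W$ solves (1) by Lemma 2.

*Estimates.* For the fixed points $W,\widetilde W$ with data $d,\tilde d$, inequality (9) gives $\|W-\widetilde W\|_\lambda\le2C_0\|d-\tilde d\|$. Hence
$$\sup_{[0,T_\rho]}\|u(t)-\tilde u(t)\|_{H^s(\Omega)}\le A\|d-\tilde d\|,\qquad A=\|\Lambda^{-1}\|A_0.$$
Taking $\tilde d=0$ gives the bound on $u$. The theorem is proved. ∎

## 5. Two remarks

**The linear problem.** Lemma 2 holds, with the same proof, when $N(u)$ is replaced by a given $F\in C([0,T];H^s(\Omega))$. The algebra property is then not needed, so $s=1$ is allowed. For $\lambda>2C_1$ the resulting map is a contraction on all of $C([0,T];X)$. We obtain a unique solution, with
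$$\sup_{[0,T]}\|u(t)\|_{H^s(\Omega)}\le C_{s,\gamma,T_0}\big(\|d\|+\|F\|_{L^1(0,T;H^s(\Omega))}\big).$$
For $T\le1$ this implies the linear estimate of [1, Theorem 1.2].

**An upper bound on $T$ is necessary.** Let $\gamma>0$ and let $\phi\ne0$ be a Schwartz function on $\mathbb R$. The function
$$U=(y-2i\gamma t)\,e^{i\gamma^2t-\gamma y}\,e^{it\partial_x^2}\phi$$
solves $iU_t+\Delta U=0$, with Robin datum $g=e^{i\gamma^2t}e^{it\partial_x^2}\phi$. As $T\to\infty$, its data satisfy $\|d\|=O(\sqrt T)$, whereas $\|U(T)\|_{L^2}$ is at least a positive multiple of $T$.

For fixed $T$ and small $\varepsilon$, the solution of (1) with data $\varepsilon d$ exists on $[0,T]$ and is $O(\varepsilon)$. By (5) and Gronwall's inequality it equals $\varepsilon U+O(\varepsilon^\alpha)$. So $A$ must grow at least like $\sqrt{T_0}$. A convention such as $T<1$ in [1] therefore cannot be dropped.

## Appendix. Proof of (C)

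First let $J=\mathbb R$ and $0\le b<1/2$. We follow Stein's argument [15]. On the Fourier side, multiplication by $\operatorname{sgn}t$ is a constant multiple of the Hilbert transform $\mathcal H$, an isometry of $L^2$. For Schwartz $h$, put $p(\tau)=|\tau|^b\widehat h(\tau)$. Writing the integration variable in $\mathcal H$ as $r\tau$ gives
$$
\big||\tau|^b\mathcal H\widehat h(\tau)-\mathcal Hp(\tau)\big|\le\int_{\mathbb R}k(r)|p(r\tau)|\,dr,\qquad k(r)=\frac{\big||r|^{-b}-1\big|}{\pi|1-r|}.
$$
By Minkowski's inequality, the right side has $L^2$ norm at most $\|p\|_{L^2}\int k(r)|r|^{-1/2}dr$. This integral converges, since its integrand is $O(|r|^{-b-1/2})$ near $0$, bounded near $1$, and $O(|r|^{-3/2})$ at infinity.

So multiplication by $\operatorname{sgn}t$ is bounded on $H^b(\mathbb R)$. Translations and linear combinations give a uniform bound for all $\mathbf 1_I$. Duality gives the same bound for $-1/2<b<0$ and $h\in L^2(\mathbb R)$.

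For general $J$, let $\tilde h\in H^b(\mathbb R)$ extend $h$, and let $\tilde h_\varepsilon$ be its mollification. For intervals $I'\Subset I$ we have $\|\mathbf 1_{I'}\tilde h_\varepsilon\|_{H^b}\le C_b\|\tilde h\|_{H^b}$. Let $\varepsilon\to0$ and then $I'\uparrow I$. Both limits hold in $L^2$, where the $H^b$ norm is lower semicontinuous. Taking the infimum over $\tilde h$ proves the inequality in (C).

Finally, $\|\mathbf 1_Ih\|_{L^2}\to0$ as $|I|\to0$, which proves the last assertion for $b\le0$. For $b>0$, the uniform bound and density let us assume that $h$ is Schwartz. Choose $b<b'<1/2$. Then
$$\|\mathbf 1_Ih\|_{H^b}\le\|\mathbf 1_Ih\|_{L^2}^{1-b/b'}\|\mathbf 1_Ih\|_{H^{b'}}^{b/b'}\to0.\qquad∎$$
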